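\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\U}{\mathbb U}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{An asymptotic formula for the frequency of large character sums}
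\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11N60. Secondary: 11L40, 60F10}
\keywords{Character sums, random multiplicative functions, large deviations}

\begin{abstract}
Let $\Phi_q(\tau)$ be the proportion of characters modulo a prime $q$ that have a partial sum of modulus larger than $\tau e^\gamma\sqrt q/\pi$. Earlier work determines $\log\Phi_q(\tau)$ to first order. We obtain an asymptotic formula for $\Phi_q(\tau)$ itself: it is asymptotic to the tail of the random multiplicative model whenever $\tau\to\infty$ and $\tau\le\log\log q-(5+\epsilon)\log\log\log q$. We also express $\log\Phi_q(\tau)$, with a power saving in the error term, as the value of a deterministic extremal problem. This second formula holds for every prime when $\tau\le\log\log q-O(1)$. Outside a sparse set of primes it holds for $\tau\le\log\log q+\log\log\log q-O(1)$, a range that is best possible apart from the $O(1)$.
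\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $q$ be a large prime, and write $\log_j$ for the $j$-fold iterated logarithm. To a non-principal character $\chi$ modulo $q$ we attach the quantities
\[
M(\chi)=\max_{x\le q}\Big|\sum_{n\le x}\chi(n)\Big|
\qquad\text{and}\qquad
m(\chi)=\frac{\pi M(\chi)}{e^\gamma\sqrt q}.
\]
The P\'olya--Vinogradov inequality gives $m(\chi)\ll\log q$, and Montgomery and Vaughan \cite{MV77} proved that $m(\chi)\ll\log_2q$ under the Generalized Riemann Hypothesis. Values as large as $(1+o(1))\log_2q$ occur, and they are conjectured to be the largest ones (see \cite{GS07}). This paper concerns the frequency
\[
\Phi_q(\tau)=\frac1{q-1}\#\{\chi\ (\mathrm{mod}\ q):\ \chi\ne\chi_0,\ m(\chi)>\tau\}.
\]

Following work of Montgomery and Vaughan \cite{MV79} and of Bober and Goldmakher \cite{BG}, the doubly exponential decay of $\Phi_q$ was established by Bober, Goldmakher, Granville and Koukoulopoulos. Let $I_0$ be the modified Bessel function, and put
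\[
\eta=e^{-\gamma}\log2,\qquad
A=-1-\int_0^\infty\big(\log I_0(s)-s\one_{s\ge1}\big)\frac{ds}{s^2},
\]
so that $e^{A-\eta}=0.74\dots$. Theorem 1.1 of \cite{BGGK} gives
\begin{equation}\label{old}
\exp\Big\{-(1+o(1))\frac{e^{\tau+A-\eta}}{\tau}\Big\}\le\Phi_q(\tau)\le
\exp\Big\{-(1+o(1))\frac{e^{\tau-2-\eta}}{\tau}\Big\}
\end{equation}
when both $\tau$ and $\log_2q-\tau$ tend to infinity. Very recently, Dong, Wang, Zhang and Zhao \cite[Theorem 1]{DWZZ} showed that the lower bound has the correct constant. In the same range they proved that
\begin{equation}\label{record}
-\log\Phi_q(\tau)=\frac{e^{\tau+A-\eta}}{\tau}
\bigg(1+O\bigg(\frac1{\sqrt\tau}+\sqrt{\frac{e^\tau}{\log q}}\bigg)\bigg).
\end{equation}

This still leaves $\Phi_q(\tau)$ undetermined by a factor that is doubly exponential in $\tau$. Our first theorem reduces that factor to $1+o(1)$. Its main term comes from the random model of \cite{BGGK}. Let $X_{-1},X_2,X_3,X_5,\dots$ be independent, with $X_{-1}$ uniform on $\{\pm1\}$ and each $X_p$ uniform on the unit circle. Extend $X$ completely multiplicatively, and set
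\[
m(X)=\frac1{2e^\gamma}\max_\alpha\Big|\sum_{n\ne0}\frac{X_n(1-e(n\alpha))}n\Big|,
\qquad \Phi(\tau)=\mathbf{Prob}(m(X)>\tau),
\]
where $e(\alpha)=e^{2\pi i\alpha}$. It was shown in \cite[Theorem 1.4]{BGGK} that $\Phi_q$ tends weakly to $\Phi$.

\begin{theorem}\label{asymp}
Let $q$ be a large prime. Uniformly for $1\le\tau\le\log_2q-5\log_3q$, we have
\[
\Phi_q(\tau)=\Phi(\tau)\Big(1+O\Big(e^{-\tau}+\frac{\tau^5e^\tau}{\log q}\Big)\Big).
\]
\end{theorem}

\subsection*{The rate function and the full range}
Our second theorem replaces the random model by a deterministic quantity, and it reaches much larger values of $\tau$. For $0\le u<1$, let
\[
J(u)=\sup_{s\ge0}\big(su-\log I_0(s)\big).
\]
This is the least relative entropy of a distribution on the unit circle with mean $u$. For $\tau\ge0$ we define
\begin{equation}\label{rate}
\CI(\tau)=\inf\bigg\{\sum_pJ(x_p):\ \max_\alpha\sum_{n\ge1}\frac{x_n(1-\cos2\pi n\alpha)}n\ge e^\gamma\tau\bigg\},
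\end{equation}
where $x$ runs over the completely multiplicative sequences with $0\le x_p<1$ for all primes $p$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the estimate
\begin{equation}\label{ld}
\Phi_q(\tau)=\exp\big\{-\CI(\tau)+O(\tau e^{2\tau/3})\big\}
\end{equation}
holds, with an absolute implied constant, in each of the following situations.
\begin{enumerate}
\item For every prime $q$ and all $1\le\tau\le\log_2q-C$.
\item Given $0<\epsilon<1$, for all but $O_\epsilon(Q^\epsilon)$ primes $q\le Q$ and all
\[
1\le\tau\le\log_2q+\log_3q-C-\log(1/\epsilon).
\]
\end{enumerate}
The same estimate holds for $\Phi(\tau)$, for all $\tau\ge1$.
\end{theorem}

The error in \eqref{ld} has size $\CI(\tau)^{2/3+o(1)}$, as the next result shows.

\begin{theorem}\label{explicit}
For $\tau\ge2$ we have
\[
\CI(\tau)=\frac{e^{\tau+A-\eta}}\tau\Big(1+O\Big(\frac{\log\tau}\tau\Big)\Big).
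\]
Consequently $-\log\Phi_q(\tau)$ satisfies the same estimate in both ranges of Theorem \ref{main}.
\end{theorem}

Thus, for every prime, the first error term in \eqref{record} can be reduced and the second one removed. Taking $\tau=\log_2q+\log_3q+\eta-A+\log\delta$, with $\delta>0$ fixed and small enough, we also get
\[
\Phi_q(\tau)=q^{-\delta+o(1)}
\]
for almost all primes $q$. The estimates \eqref{old} and \eqref{record} only reach frequencies of size $q^{-o(1/\log_2q)}$. Since $\Phi_q(\tau)$ is either $0$ or at least $1/q$, the last display is impossible for $\delta>1$. Hence only the constant term in the range of Theorem \ref{main}(b) can be improved. For $|L(1,\chi)|$, Granville and Soundararajan \cite[\S7]{GS06} obtained a first-order estimate in a range of this shape, on average over $q$.

One would like to know that $\Phi_q(\tau)\sim\Phi(\tau)$ for every prime, as long as $\Phi(\tau)\ge q^{-1+\epsilon}$. We do not prove this. Beyond the range of Theorem \ref{asymp} we only have \eqref{ld}, and beyond $\log_2q-C$ we must exclude some primes.

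\subsection*{The methods}
As in \cite{BGGK}, we begin by restricting P\'olya's Fourier expansion to smooth numbers. We also use one inequality from that paper, namely \eqref{sup} below. The other results that we quote are classical.

Theorem \ref{main} is a mean-field formula in the sense of Chatterjee and Dembo \cite{CD}. Our reduction to linear forms is a fixed point version of an argument of Augeri \cite{Aug}, and we count the relevant linear forms by Maurey's sampling method \cite{Pis}. To evaluate their exponential moments we split the primes into blocks, as in \cite{GS06}. We then use truncated exponentials, as in \cite{RS}, and the basic inequality of the Brun--Hooley sieve \cite{FH}.

Theorem \ref{asymp} compares two measures that have the same low Fourier coefficients, a problem familiar from the theory of bounded independence (see \cite{Baz}). We construct test polynomials using the finite propagation speed of the wave equation, a technique of Cheeger, Gromov and Taylor \cite{CGT}. Wave operators are used for a moment matching problem in Gaussian space in the recent preprint \cite{PTF}. Here we need a small \emph{relative} error for a very rare event, and this requires a regularity estimate for the tail of the model.

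\subsection*{Notation}
From now on $\tau$ exceeds a large absolute constant, unless stated otherwise, and
\[
y=e^{\lceil\tau\rceil},\qquad Y=y^{100},\qquad r=\frac y{\log y},\qquad E=\tau y^{2/3}.
\]
We write $P^+(n)$ and $P^-(n)$ for the largest and the smallest prime factor of $n$, and $u_+=\max\{u,0\}$. The set of primes up to $Y$ is $\CP$. The closed unit disc is $\D$, the unit circle is $\U$, and $\lambda$ is the Haar probability measure on $\U^\CP$.

For a frequency $v\in\Z^\CP$ we put $X^v=\prod_pX_p^{v_p}$ and $|v|=\sum_p|v_p|$. The \emph{height} of $v$ is $\sum_p|v_p|\log p$, and the height of a trigonometric polynomial is the largest height of its frequencies. A probability measure $\mu$ on $\U^\CP$ \emph{annihilates} a set $\CV\subset\Z^\CP$ if $\int X^v\,d\mu=0$ for all non-zero $v\in\CV$. In that case, a polynomial with frequencies in $\CV$ has the same integral against $\mu$ as against $\lambda$.

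\section{Auxiliary results about smooth sums and Bessel functions}

Let $h_-(\beta)=1-\cos2\pi\beta$ and $h_+(\beta)=\sin2\pi\beta$. Given numbers $x_p\in\D$, extended completely multiplicatively, we set
\[
S_z^\pm(x,\alpha)=e^{-\gamma}\sum_{P^+(n)\le z}\frac{x_nh_\pm(n\alpha)}n,
\qquad F_z^\pm(x)=\max_\alpha|S^\pm_z(x,\alpha)|.
\]
We allow $z=\infty$ when $\sum_p|x_p|/p$ converges. The minus sign, which corresponds to odd characters, will usually be omitted.

It is shown in \cite[Corollary 3.5 and its proof]{BGGK} that, uniformly in $\alpha$ and $z\ge10$,
\[
\sum_{P^+(n)\le z}\frac{1-\cos2\pi n\alpha}n\le e^\gamma\log z+\log2+O\Big(\frac{\log_2z}{\log z}\Big).
\]
As $h_-\ge0$, it follows that
\begin{equation}\label{sup}
F_z(x)\le\log z+\eta+O\Big(\frac{\log_2z}{\log z}\Big).
\end{equation}
We shall often combine this with the identity
\begin{equation}\label{factor}
S_z(x,\alpha)=\sum_{p\mid m\,\Rightarrow\,w<p\le z}\frac{x_m}m\,S_w(x,m\alpha)\qquad(w\le z).
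\end{equation}
We also record Rankin's bound
\begin{equation}\label{rankin}
\sum_{n>z,\ P^+(n)\le Y}\frac1n\le z^{-1/\log Y}\prod_{p\le Y}\big(1-p^{-1+1/\log Y}\big)^{-1}\ll\tau z^{-1/\log Y}.
\end{equation}

\begin{lemma}\label{basic}
Let $x,x'\in\D^\CP$ and $\alpha\in\R$.
\begin{enumerate}
\item There is a complex measure $\omega$ on $\R/\Z$, of total variation at most $202\log y$, such that
\[
\frac{\partial S^\pm_Y}{\partial x_p}(x,\alpha)=\sum_{j\ge1}\frac{x_p^{j-1}}{p^j}S_Y^\pm(x,p^j\alpha)
=\frac1p\int e(p\beta)\,d\omega(\beta)+O\Big(\frac\tau{p^2}\Big)
\]
for all $p\le Y$. This derivative has modulus at most $404(\log y)/p$.
\item If $\|x\|=\max_\beta|\sum_{p\le Y}x_pe(p\beta)/p|$, then $S_Y(x,\alpha)-S_Y(x',\alpha)\ll\tau\|x-x'\|$.
\item If $|x|=(|x_p|)_p$, then $F_Y(x)\le F_Y(|x|)$ and $F_Y^+(x)\le F_Y(|x|)/\sqrt2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first equality follows on writing the exponent of $p$ in $n$ as $\sum_{j\ge1}\one_{p^j\mid n}$. Each of $h_\pm(\beta)$ is a combination of $1$ and $e(\pm\beta)$ whose coefficients have total modulus at most $2$, and $e^{-\gamma}\sum_{P^+(n)\le Y}1/n\le101\log y$. Hence $S_Y^\pm(x,m\alpha)=\int e(m\beta)\,d\omega(\beta)$ for all integers $m$, with $\omega$ as stated. The remaining claims follow.

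(b) Integrate (a) along the segment from $x'$ to $x$. The error term is acceptable, because $\sum_p|x_p-x_p'|/p^2\le\|x-x'\|$ by the Cauchy--Schwarz inequality and Parseval's identity.

(c) The first inequality is clear. For the second, we have $h_+(\beta)^2=h_-(2\beta)/2$, so the Cauchy--Schwarz inequality gives
\[
|S_Y^+(x,\alpha)|^2\le\frac12S_Y(|x|,2\alpha)\int_0^1S_Y(|x|,\beta)\,d\beta.\qedhere
\]
\end{proof}

The next lemma says that a nearly extremal sum is sensitive to many primes of size about $y$.

\begin{lemma}\label{many}
Fix $c\ge1$, and let $K=e^{2c+8}$ and $w=y/K$. If $\tau$ is large in terms of $c$ and $|S_y(x,\alpha)|\ge\tau-c$, then at least $r/K$ primes $p\in(w,y]$ satisfy $|S_w(x,p\alpha)|\ge\tau/2$.
\end{lemma}

\begin{proof}
We have $\sum_{w<p\le y}1/p=(\log K+o(1))/\tau$. So the composite $m$ contribute $o(1)$ to \eqref{factor} with $z=y$. By \eqref{sup}, the term $m=1$ has modulus at most $\tau+1-\log K+\eta+o(1)$. Therefore
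\[
\sum_{w<p\le y}\frac{|S_w(x,p\alpha)|}p\ge\log K-c-2=c+6.
\]
If the conclusion failed, this sum would be at most $\frac12\log K+\frac rK\cdot\frac{\log y}w+o(1)=c+5+o(1)$.
\end{proof}

Finally, we collect some standard properties of $I_0$. We have $I_0(s)\asymp e^s/\sqrt{1+s}$ for $s\ge0$, and the Taylor coefficients of $I_0(s)$ are bounded by those of $e^{s^2/4}$. The function $\varrho=I_0'/I_0$ is an increasing bijection from $[0,\infty)$ to $[0,1)$, with $\varrho(s)\le s/2$ and $1-\varrho(s)\ll1/(1+s)$. Moreover,
\[
J(\varrho(s))=s\varrho(s)-\log I_0(s)\ll\log(2+s),\qquad J'=\varrho^{-1},\qquad J(u)\ge u^2,
\]
and $J(u)\to\infty$ as $u\to1$. We set $J(1)=\infty$ and $H(x)=\sum_pJ(|x_p|)$.

For $t\in\C^\CP$, put
\[
\ip tx=\sum_{p\le Y}\Re(\overline{t_p}x_p),\qquad
\Lambda(t)=\sum_{p\le Y}\log I_0(|t_p|),\qquad
\ell_t(X)=\ip tX-\Lambda(t).
\]
Then $e^{\ell_t}d\lambda$ is a probability measure. Its mean is the real gradient $x=\nabla\Lambda(t)$, given by $x_p=\varrho(|t_p|)t_p/|t_p|$, and for this $x$ we have
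\begin{equation}\label{legendre}
\ell_t(X)=H(x)+\ip t{X-x}.
\end{equation}
The Hessian of $\Lambda$ in the variable $t_p$ is the covariance matrix of $X_p$ under this measure. Its norm is therefore at most
\begin{equation}\label{hessian}
1-\varrho(|t_p|)^2\ll1/(1+|t_p|).
\end{equation}

\section{The rate function: proof of Theorem \ref{explicit}}

In the notation above, $\CI(\tau)=\inf\{H(x):F_\infty(x)\ge\tau\}$. If $H(x)$ is finite, then so is $\sum_px_p^2$, and the series in \eqref{rate} converges absolutely.

\begin{proof}[Proof of Theorem \ref{explicit}]
We may assume that $\tau$ is large. Let $g_1(s)=\log I_0(s)-s\one_{s\ge1}$ and $g_2(s)=J(\varrho(s))$. Both are $O(\min\{s^2,\log(2+s)\})$, and their derivatives are $O(\min\{s,1\})$ for $s\ne1$. The integral of $g_1(s)/s^2$ over $(0,\infty)$ is $-1-A$. That of $g_2(s)/s^2=(s^{-1}\log I_0(s))'$ is $1$. By the Prime Number Theorem and partial summation,
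\begin{equation}\label{pnt}
\sum_pg_1\Big(\frac kp\Big)=-\frac{(1+A)k}{\log k}+O\Big(\frac k{(\log k)^2}\Big),\qquad
\sum_pg_2\Big(\frac kp\Big)=\frac k{\log k}+O\Big(\frac k{(\log k)^2}\Big).
\end{equation}

For the lower bound, let $k=e^{\tau+A-\eta}$ and $z=k/(\log k)^2$, and suppose that $F_\infty(x)\ge\tau$. By \eqref{sup} and \eqref{factor},
\[
\log\tau\le\log_2z+\frac\eta\tau+\sum_{p>z}\frac{x_p}p+O\Big(\frac{\log\tau}{\tau^2}\Big).
\]
The definition of $J$ gives $kx_p/p\le J(x_p)+\log I_0(k/p)$. The primes $p\le z$ contribute $O(z)$ to \eqref{pnt}, so
\[
\sum_{p>z}\frac{x_p}p\le\frac{H(x)}k+\log_2k-\log_2z-\frac{1+A}\tau+O\Big(\frac1{\tau^2}\Big).
\]
Since $\log\tau-\log_2k=(\eta-A)/\tau+O(\tau^{-2})$, we obtain $H(x)\ge(k/\tau)(1-O(\tau^{-1}\log\tau))$.

For the upper bound, let $k$ be large and take $x_p=\varrho(k/p)$. Then $H(x)$ is the second sum in \eqref{pnt}. Since $g_1(s)+g_2(s)=s(\varrho(s)-\one_{s\ge1})$, we also have
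\[
\sum_p\frac{x_p-\one_{p\le k}}p=-\frac A{\log k}+O\Big(\frac1{(\log k)^2}\Big).
\]
Together with $1-x_p\ll p/k$ and Mertens' formula (with the error term given by the Prime Number Theorem), this yields
\[
e^{-\gamma}\sum_{n\ge1}\frac{x_n}n=\log k-A+O\Big(\frac1{\log k}\Big).
\]
As in \cite{BGGK}, we gain $\log2$ by averaging near $\alpha=1/2$. We have $1-x_n\ll\min\{1,n/k\}$, so the series $\sum_n(1-x_n)\cos(2\pi n\alpha)/n$ has mean square $O(1/k)$ on $[0,1]$. It is therefore $O(k^{-1/4})$ at some $\alpha$ with $|\alpha-1/2|\le k^{-1/2}$. At this point,
\[
-\sum_{n\ge1}\frac{x_n\cos2\pi n\alpha}n=\log(2\sin\pi\alpha)+O(k^{-1/4})=\log2+O(k^{-1/4}).
\]
Thus $F_\infty(x)\ge\log k-A+\eta-O(1/\log k)$. This is at least $\tau$ for some $k$ with $\log k=\tau+A-\eta+O(1/\tau)$, which proves the estimate for $\CI(\tau)$. The final assertion of the theorem will follow from \eqref{ld}.
\end{proof}

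In particular, for large $\tau$,
\begin{equation}\label{size}
r\ll\CI(\tau)\le r\qquad\text{and}\qquad\tfrac52\,\CI(\tau)\le\CI(\tau+1)<3r.
\end{equation}
We also need to control $\CI$ on very short intervals.

\begin{lemma}\label{lip}
There is an absolute constant $C_1\ge3$ such that
\[
\CI(\sigma)-\CI(\sigma-h)\le C_1rh\qquad(\tau\le\sigma\le\tau+1,\ 0\le h\le\sigma).
\]
Consequently, for these $\sigma$ and all $x\in\D^\CP$,
\begin{equation}\label{penalty}
H(x)+C_1r\,(\sigma-F_Y(x))_+\ge\CI(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{size}, we may suppose that $h$ is below a small absolute constant. Take any $x$, with $0\le x_p<1$, and any $\alpha$ such that $H(x)\le3r$ and $S_\infty(x,\alpha)\ge\sigma-h$. As $\sum_px_p^2\le3r$, the Cauchy--Schwarz inequality gives $\sum_{p>z}x_p/p\ll(r/(z\log z))^{1/2}$. So \eqref{factor} implies that
\begin{equation}\label{cut}
S_\infty(x,\alpha)-S_z(x,\alpha)\ll\Big(\frac{r\log z}z\Big)^{1/2}\qquad(z\ge y).
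\end{equation}
In particular $S_y(x,\alpha)\ge\tau-O(1)$, and Lemma \ref{many} applies with an absolute constant $K$.

At most $r/(2K)$ primes have $J(x_p)>6K$. Hence at least $r/(2K)$ primes in $(w,y]$ satisfy both $S_w(x,p\alpha)\ge\tau/2$ and $x_p\le1-2c_1$, where $c_1>0$ is absolute. Increase $x_p$ by $5Kh\le c_1$ at each of these primes. Then $H(x)$ grows by $O(rh)$. All terms in \eqref{factor} are non-negative, so $S_\infty(x,\alpha)$ grows by at least
\[
\frac r{2K}\cdot\frac{5Kh}y\cdot\frac\tau2\ge h.
\]
Taking the infimum over $x$ proves the first claim. The second follows because $H(x)\ge\CI(F_Y(x))$, by Lemma \ref{basic}(c).
\end{proof}

\section{Outline of the proofs of Theorems \ref{asymp} and \ref{main}}

The two theorems rest on three propositions. The first removes the primes beyond $Y$. It is a variant of \cite[Theorem 4.2]{BGGK}, in which a much larger smoothness parameter buys a smaller error and a smaller exceptional set.

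\begin{prop}\label{trunc}
Suppose that $\log q\ge200r$. All but a proportion $e^{-3r}$ of the characters modulo $q$ are non-principal and satisfy $|m(\chi)-F_Y^\pm(\chi)|\le y^{-3}$, where $\pm$ is the sign of $\chi(-1)$. Likewise, $|m(X)-F_Y^\pm(X)|\le y^{-3}$ with probability at least $1-e^{-3r}$, where $\pm$ is the sign of $X_{-1}$.
\end{prop}

The second estimates the tail of $F_Y$ from a small number of Fourier coefficients.

\begin{prop}\label{LD}
There is a set $\CV\subset\Z^\CP$, depending only on $y$ and consisting of $e^{O(r)}$ frequencies of height $O(y)$, with the following property. If $\mu$ annihilates $\CV$ and $|\sigma-\tau|\le y^{-1/3}$, then
\[
\mu(F_Y>\sigma)=e^{-\CI(\tau)+O(E)}\qquad\text{and}\qquad\mu(F_Y^+>\sigma)\le e^{-2\CI(\tau)}.
\]
\end{prop}

The third gives an asymptotic formula when more Fourier coefficients vanish.

\begin{prop}\label{compare}
Suppose that $\log q\ge\tau^5e^\tau$, and that $\mu$ annihilates the frequencies of height at most $\frac12\log q$. If $|\sigma-\tau|\le y^{-3}$, then
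\[
\mu(F_Y>\sigma)=\lambda(F_Y>\tau)\Big(1+O\Big(e^{-\tau}+\frac{\tau^5e^\tau}{\log q}\Big)\Big).
\]
\end{prop}

\begin{proof}[Deduction of Theorem \ref{main} from Propositions \ref{trunc} and \ref{LD}]
For $q>Y$, let $\mu_q^\pm$ be the distribution of $(\chi(p))_{p\le Y}$ when $\chi$ is uniform among the characters with $\chi(-1)=\pm1$. Write $\prod_pp^{v_p}=a_v/b_v$ in lowest terms, so that $v$ has height $\log(a_vb_v)$. By orthogonality, $\int X^v\,d\mu_q^\pm=0$ unless $q$ divides $a_v-b_v$ or $a_v+b_v$.

Put $k=\lceil\tau\rceil$. Let $\CE_k$ consist of the primes up to $e^{200r}$, together with the prime factors of $a_v\pm b_v$ for all non-zero $v\in\CV$. Then
\begin{equation}\label{exc}
\#\CE_k\le\exp\{O(e^k/k)\}\qquad\text{and}\qquad\max\CE_k\le\exp\{O(e^k)\}.
\end{equation}
If $q\notin\CE_k$, then both measures $\mu_q^\pm$ annihilate $\CV$. Proposition \ref{trunc}, the second estimate of Proposition \ref{LD} and \eqref{size} give
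\begin{equation}\label{reduce}
\tfrac12\mu_q^-(F_Y>\tau+y^{-3})-e^{-2\CI(\tau)}\le\Phi_q(\tau)\le
\tfrac12\mu_q^-(F_Y>\tau-y^{-3})+2e^{-2\CI(\tau)}.
\end{equation}
The same holds with $\lambda$ and $\Phi$ in place of $\mu_q^-$ and $\Phi_q$. The first estimate of Proposition \ref{LD} now yields \eqref{ld} for $\Phi$, and for $\Phi_q$ whenever $q\notin\CE_k$.

This argument requires $\tau\ge\tau_0$, for some absolute integer $\tau_0$. For $1\le\tau\le\tau_0$, we take $\CE_k=\CE_{\tau_0}$, and \eqref{ld} follows by monotonicity.

Part (a) is now a consequence of the second bound in \eqref{exc}. For part (b), we discard the sets $\CE_k$ with $k\le\log_2Q+\log_3Q-C-\log(1/\epsilon)+1$. When $Q$ is large in terms of $\epsilon$, these $k$ satisfy $e^k/k\ll e^{-C}\epsilon\log Q$. So at most $Q^\epsilon$ primes are discarded, if $C$ is large enough.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{asymp} from the three propositions]
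For bounded $\tau$ there is nothing to prove, as $\Phi(\tau)\gg1$. For large $\tau$, the hypothesis gives $\log q\ge\tau^5e^\tau$. Hence $q\notin\CE_k$, and \eqref{reduce} holds. If $v$ has height at most $\frac12\log q$, then $a_v+b_v<q$. So Proposition \ref{compare} applies to $\mu_q^-$, as well as to $\lambda$. Finally, $e^{-2\CI(\tau)}\le e^{-\tau}\lambda(F_Y>\tau)$ by Proposition \ref{LD}. Thus both $\Phi_q(\tau)$ and $\Phi(\tau)$ equal $\frac12\lambda(F_Y>\tau)$ up to the stated relative error. For $\Phi(\tau)$ the relative error is $O(e^{-\tau})$, since we may let $q\to\infty$ when $\mu=\lambda$. The theorem follows.
\end{proof}

\section{Removing the large primes: proof of Proposition \ref{trunc}}

Let $z=q^{11/21}$. Pairing $n$ with $-n$ in P\'olya's expansion \cite[(9.19)]{MV07}, we get
\[
m(\chi)=e^{-\gamma}\max_\alpha\Big|\sum_{n\le z}\frac{\chi(n)h_\pm(n\alpha)}n\Big|+O(q^{-1/43})\qquad(\chi\ne\chi_0).
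\]
By \eqref{rankin}, adding the terms with $n>z$ and $P^+(n)\le Y$ costs $O(y^{-4})$. Each $n$ with $P^+(n)>Y$ factors uniquely as $ab$, with $P^+(a)\le Y<P^-(b)$ and $b>Y$. Summing trivially over $a$, we find that
\[
m(\chi)-F_Y^\pm(\chi)\ll y^{-4}+\tau\sum_NB_N,\qquad
B_N=\sup_{\beta,\ w\le2N}\Big|\sum_{\substack{N<b\le w\\P^-(b)>Y}}\frac{\chi(b)e(b\beta)}b\Big|,
\]
where $N$ runs over the numbers $2^jY<z$ with $j\ge0$. So it is enough to show that, outside the exceptional set, $B_N\ll N^{-1/10}$ for all $N$.

At the cost of an error $O(N^{-1/10})$, we restrict $w$ and $\beta$ to grids of spacing $N^{9/10}$ and $N^{-11/10}$. This leaves $O(N^{6/5})$ sums. Let
\[
k=\max\Big\{2,\ \min\Big\{\lfloor y\rfloor,\Big\lfloor\frac{\log q}{\log2N}\Big\rfloor\Big\}\Big\}.
\]
The $k$-th power of each of our sums has the form $\sum_{m\le(2N)^k}c_m\chi(m)$ with $\sum_m|c_m|\le1$. An integer $m$ occurring here has at most $\log m/\log Y$ prime factors. As $k\le y$, it is a product of $k$ factors in at most $m^{1/100}$ ways. Hence $|c_m|\le N^{-0.98k}$. By orthogonality, and since $q\ge N^{21/11}$, the $2k$-th moment of the sum is at most
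\[
\Big(1+\frac{(2N)^k}q\Big)\sum_m|c_m|^2\ll N^{1/11-0.98k}.
\]
The proportion of $\chi$ for which one of the sums exceeds $N^{-1/10}$ in modulus is therefore
\[
\ll N^{6/5+1/11-0.78k}\le N^{-k/10}\le N^{-1/10}\big(e^{-y}+q^{-1/40}\big).
\]
In the last step we used that either $k=\lfloor y\rfloor$ or $N^{2k}\ge(2N)^{k+1}>q$. Summing over $N$, and adding the principal character, gives a proportion at most $e^{-3r}$.

For the random model we argue in the same way, with $k=\lfloor y\rfloor$ for every $N=2^jY$. By the Borel--Cantelli lemma, $\sum_NB_N$ is almost surely finite. So the series defining $m(X)$ converges uniformly, and we may let $z\to\infty$. \qed

\section{Exponential moments}

Let $T=2000C_1y$, where $C_1$ is as in Lemma \ref{lip}. We call $t\in\C^\CP$ \emph{admissible} if $|t_p|\le T/p$ for all $p$. The following lemma provides the set $\CV$ of Proposition \ref{LD}.

\begin{lemma}\label{moments}
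There is a set $\CV$, depending only on $y$ and consisting of $e^{O(r)}$ frequencies of height $O(y)$, with the following property. Suppose that $\mu$ annihilates $\CV$, and let $\CF$ be a family of at most $\exp(T^{3/4})$ admissible vectors. Then there is a set $\CG\subset\U^\CP$ such that $\mu(\CG)\ge1-e^{-3r}$ and
\[
\frac12\le\int_\CG e^{\ell_t}\,d\mu\le2\qquad(t\in\CF).
\]
\end{lemma}

\begin{proof}
Put $N=T/\log T$, so that $3r\le N\ll r$. We shall divide $\CP$ into blocks $B$ and factor $\one_\CG e^{\ell_t}=\prod_B\phi_B$, where $\phi_B\ge0$ depends only on the coordinates in $B$. For each block we construct real trigonometric polynomials $A_B^\pm$ in these coordinates, with frequencies $|v|\le D_B$, such that
\begin{equation}\label{sandwich}
A_B^-\le\phi_B\le A_B^+,\qquad\int(A_B^+-A_B^-)\,d\lambda\le\epsilon_B,\qquad
\Big|\int A_B^+\,d\lambda-1\Big|\le\epsilon_B.
\end{equation}
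To count frequencies we use the bound
\begin{equation}\label{count}
\#\{v\in\Z^B:|v|\le D\}\le e^{2D}(1+\#B/D)^D,
\end{equation}
which follows on summing $(1+\#B/D)^{D-|v|}$ over all $v\in\Z^B$.

\medskip
\emph{The primes up to $T$.} For $R=1,2,4,\dots$ with $P=T/R\ge2$, let $B$ be the set of primes in $(P/2,P]$. Then $\#B\le b:=2P/\log P$, and $|t_p|\le2R$ on $B$. We take
\[
\phi_B=\prod_{p\in B}\frac{\exp(\Re(\overline{t_p}X_p))}{I_0(|t_p|)}.
\]
Recall that $e^{s\cos\theta}=\sum_{j\in\Z}I_j(s)e^{ij\theta}$, with $I_j(s)=I_{-j}(s)\ge0$. For $0\le s\le2R$, it follows that
\[
\sum_j\frac{I_j(s)}{I_0(s)}e^{|j|/\sqrt R}\le\frac{2\exp(s\cosh(R^{-1/2}))}{I_0(s)}\le C_2\sqrt R,
\]
with $C_2$ absolute. Let $D_B=C_3R^{2/3}b$, where $C_3$ is a large absolute constant. The Fourier coefficients of $\phi_B$ with $|v|>D_B$ have total modulus at most
\[
e^{-D_B/\sqrt R}(C_2\sqrt R)^b\le e^{-10b}.
\]
Define $A_B^\pm$ by truncating the Fourier series at $|v|\le D_B$ and adding $\pm e^{-10b}$. Then \eqref{sandwich} holds with $\epsilon_B=2e^{-10b}$. This block uses $e^{O(D_B)}$ frequencies, of height $O(TR^{-1/3})$. Summing over these blocks, we have $\sum_BD_B\ll N$.

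\medskip
\emph{The primes beyond $T$.} For $R=1,2,4,\dots$ with $R\le T^{1/3}$, let $B$ be the set of primes in $(RT,2RT]$, except that the last block is extended to $(RT,Y]$. In every case $\#B\le N(2R)^{O(1)}$. Put
\[
u_t=\sum_{p\in B}\Re(\overline{t_p}X_p),\qquad U=20NR^{-1/4},\qquad
\CG_B=\{X:|u_t|\le U\text{ for all }t\in\CF\},
\]
and let $\CG$ be the intersection of the sets $\CG_B$. Note that $\#\CF\le e^U$. Since $\sum_{p\in B}|t_p|^2\le2N/R$, comparing $I_0(s)$ with $e^{s^2/4}$ gives
\begin{equation}\label{subg}
\int e^{su_t}\,d\lambda\le e^{s^2N/(2R)},\qquad\int u_t^{2j}\,d\lambda\le(jN/R)^j\qquad(s\in\R,\ j\ge1).
\end{equation}

We first estimate $\mu(\CG)$. Take $j=\lceil4N/\log2R\rceil\le6N$, and include in $\CV$ all $v\in\Z^B$ with $|v|\le2j$. There are $e^{O(N)}$ of these by \eqref{count}, and they have height $O(T)$. The second bound in \eqref{subg} then holds for $\mu$, so
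\[
\mu(|u_t|>U)\le\Big(\frac{jN}{RU^2}\Big)^j\le(2R)^{-j/2}\le e^{-2N}.
\]
Summing over $t$ and $B$ gives $\mu(\CG)\ge1-e^{-N}$.

Now fix $t\in\CF$. Let $c_B=\prod_{p\in B}I_0(|t_p|)^{-1}\le1$ and $\phi_B=c_B\one_{\CG_B}e^{u_t}$. With $k=\lceil U\rceil$, put
\[
g(u)=\sum_{i=0}^{10k}\frac{u^i}{i!},\qquad V=\sum_{t'\in\CF}\Big(\frac{u_{t'}}U\Big)^{2k}.
\]
As $g$ has even degree, $0<g(u)\le e^{|u|}$ on $\R$. Taylor's theorem gives $|e^{-u}g(u)-1|\le e^{-2U}$ for $|u|\le U$. Also $V>1$ outside $\CG_B$. Hence
\[
A_B^+=c_B(1+e^{-U})g(u_t)\qquad\text{and}\qquad A_B^-=c_B(1-e^{-U}-V)g(u_t)
\]
satisfy $A_B^-\le\phi_B\le A_B^+$. By \eqref{subg}, in $L^2(\lambda)$ we have
\[
\|V\|_2\le\#\CF\cdot\Big(\frac{2kN}{RU^2}\Big)^k\le e^U9^{-k}\le e^{-U},\qquad\|e^{|u_t|}\|_2\le2e^{U/20}.
\]
The Cauchy--Schwarz inequality now bounds both $\int(A_B^+-A_B^-)\,d\lambda$ and $1-\int\phi_B\,d\lambda$ by $e^{-U/2}$. So \eqref{sandwich} holds with $\epsilon_B=e^{-U/2}$ and $D_B=12k$. This block uses $\exp\{O(NR^{-1/4}\log2R)\}$ frequencies, of height $O(TR^{-1/4})$.

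\medskip
\emph{Conclusion.} Add to $\CV$ every $v$ whose restriction $v_B$ to each block satisfies $|v_B|\le D_B$. The estimates above show that $\CV$ has $e^{O(N)}$ elements, all of height $O(T)$. It does not depend on $\CF$. Since $0\le\phi_B\le A_B^+$ and $A_B^-\le\phi_B$, we have
\[
\prod_BA_B^+-\sum_B(A_B^+-A_B^-)\prod_{B'\ne B}A_{B'}^+\ \le\ \prod_B\phi_B\ \le\ \prod_BA_B^+.
\]
The outer expressions have frequencies in $\CV$. So they have the same integrals against $\mu$ as against $\lambda$, under which the blocks are independent. The lemma follows from \eqref{sandwich}, because $\sum_B\epsilon_B\le1/10$.
\end{proof}

\section{The frequency of large values: proof of Proposition \ref{LD}}

Let $\CV$ be as in Lemma \ref{moments}, and put $L=2C_1r$. By Lemma \ref{basic}(a),
\begin{equation}\label{adm}
L\,\Big|\frac{\partial S_Y^\pm}{\partial x_p}\Big|\le\frac T{2p}\qquad\text{on }\D^\CP.
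\end{equation}

\begin{proof}[Proof of the upper bounds]
Suppose that $X\in\U^\CP$ satisfies $F_Y^\pm(X)>\tau-y^{-1/3}$. We first find a vector $t$ for which $\ell_t(X)$ is large. Choose $\alpha\in\R$ and $u\in\U$ so that $f(x)=\Re(uS_Y^\pm(x,\alpha))$ satisfies $f(X)=F_Y^\pm(X)$. For $x\in\D^\CP$, put
\[
g(x)=\int_0^1\nabla f(x+s(X-x))\,ds,\qquad\text{so that}\qquad f(X)-f(x)=\ip{g(x)}{X-x}.
\]
Here $(\nabla f)_p$ is the complex conjugate of $u\,\partial S_Y^\pm/\partial x_p$.

Let $\theta:\R\to[0,1]$ be continuous, equal to $1$ up to $\tau-2y^{-1/3}$, and equal to $0$ from $\tau-y^{-1/3}$ on. By Brouwer's fixed point theorem, there is an $x\in\D^\CP$ such that
\[
x=\nabla\Lambda(t),\qquad\text{where}\quad t=L\,\theta(f(x))\,g(x).
\]
By \eqref{legendre},
\[
\ell_t(X)=H(x)+L\,\theta(f(x))\big(f(X)-f(x)\big)\ge H(x)+L(\tau-f(x))_+-2Ly^{-1/3}.
\]
For the minus sign, \eqref{penalty} shows that this is at least $\CI(\tau)-O(E)$.

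For the plus sign it is at least $\CI(\tau+1)-O(E)$. Indeed, if $f(x)\le\tau-1$, we use $L\ge\CI(\tau+1)$. Otherwise Lemma \ref{basic}(c) gives $F_Y(|x|)\ge\sqrt2(\tau-1)\ge\tau+1$, and so $H(x)\ge\CI(\tau+1)$.

Next we replace $t$ by a member $t'$ of a small family. By \eqref{adm}, $t$ is admissible. For $p\le\sqrt y$, we obtain $t_p'$ by rounding the real and imaginary parts of $t_p$ towards zero, to integers. For the other primes, Lemma \ref{basic}(a) provides a random pair $(\zeta,\beta)\in\D\times[0,1]$ such that
\[
t_p=\frac Tp\,\mathbb E[\zeta e(p\beta)]+O\Big(\frac y{p^2}\Big)\qquad(p\le Y).
\]
Take $n=\lceil y^{2/3}\rceil$ independent copies $(\zeta_j,\beta_j)$ of this pair, and put
\[
t_p'=\frac T{pn}\sum_{j\le n}\zeta_je(p\beta_j)\qquad(\sqrt y<p\le Y).
\]
Then $\mathbb E|t_p-t_p'|\ll y/(p\sqrt n)+y/p^2$. Since $\sum_{\sqrt y<p\le Y}1/p\ll1$, some outcome satisfies
\[
\sum_{p\le Y}|t_p-t'_p|\ll y^{2/3}.
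\]
This remains true after rounding each $\beta_j$, $\Re\zeta_j$ and $\Im\zeta_j$ towards zero, to a multiple of $Y^{-2}$. The vector $t'$ is then admissible, and it lies in a family $\CF$ of size $e^{O(E)}$ that does not depend on $X$. Moreover $|\ell_t(X)-\ell_{t'}(X)|\le2\sum_p|t_p-t_p'|\ll E$.

Lemma \ref{moments} and Markov's inequality now give
\[
\mu(F_Y>\tau-y^{-1/3})\le e^{-3r}+e^{-\CI(\tau)+O(E)}\sum_{t'\in\CF}\int_\CG e^{\ell_{t'}}\,d\mu\le e^{-\CI(\tau)+O(E)}.
\]
The same bound holds for $F_Y^+$ with $\CI(\tau+1)$ in place of $\CI(\tau)$, which suffices by \eqref{size}.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $\sigma_1=\tau+C_4\tau^2y^{-1/3}$, where $C_4$ is a large absolute constant. Let $x$ minimize
\[
H(x)+L(\sigma_1-F_Y(x))_+
\]
over $[0,1)^\CP$. The minimum is attained because $J(u)\to\infty$ as $u\to1$. It is at most $\CI(\sigma_1)+1$, as we see by restricting a nearly optimal sequence for $\CI(\sigma_1)$ to $\CP$ and using \eqref{cut} with $z=Y$. Hence Lemma \ref{lip} gives
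\begin{equation}\label{xgood}
F_Y(x)\ge\sigma_1-1/r\qquad\text{and}\qquad H(x)\le\CI(\tau)+O(E).
\end{equation}
Decreasing one coordinate cannot improve on the minimum, so $J'(x_p)\le T/(2p)$ by \eqref{adm}.

Put $z=y^{2/3}$, and raise $x_p$ to $\varrho(T/(2p))$ for each $p\le z$. This does not decrease $F_Y(x)$, and it increases $H(x)$ by $O(z)$. So \eqref{xgood} still holds. We now have $x=\nabla\Lambda(t)$, where $0\le t_p\le T/(2p)$ for all $p$, and $t_p=T/(2p)$ for $p\le z$.

Let $\CS$ consist of the vector $\sqrt z\,t/T$ and of the vectors
\[
\big(\xi\sqrt z\,e(-p\beta)/p\big)_{p\le Y}\qquad(\xi\in\{\pm1,\pm i\},\ \beta\in Y^{-2}\Z\cap[0,1]).
\]
Every $s\in\CS$ satisfies $|s_p|\le\sqrt z/p\le T/(4p)$. Apply Lemma \ref{moments} to the family $\{t\}\cup(t+\CS)$, and let $\nu$ be the probability measure proportional to $\one_\CG e^{\ell_t}d\mu$. For $s\in\CS$, Taylor's theorem and \eqref{hessian} give
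\[
\int e^{\ip s{X-x}}\,d\nu\le4e^{\Lambda(t+s)-\Lambda(t)-\ip sx}
\le4\exp\Big\{O\Big(\sum_{p\le z}\frac z{py}+\sum_{p>z}\frac z{p^2}\Big)\Big\}\ll1.
\]
As $\#\CS\ll y^{200}$, with $\nu$-probability at least $1/2$ we have $\ip s{X-x}\le300\tau$ for all $s\in\CS$. For such $X$,
\[
\|X-x\|\ll\tau y^{-1/3}\qquad\text{and}\qquad\ip t{X-x}\ll E,
\]
with implied constants independent of $C_4$.

If $C_4$ is large enough, then the first bound, Lemma \ref{basic}(b) and \eqref{xgood} imply that $F_Y(X)>\tau+y^{-1/3}$. The second bound, \eqref{legendre} and \eqref{xgood} imply that $\ell_t(X)\le\CI(\tau)+O(E)$. The integral of $e^{\ell_t}d\mu$ over these $X$ is at least $1/4$. Therefore $\mu(F_Y>\tau+y^{-1/3})\ge e^{-\CI(\tau)-O(E)}$.
\end{proof}

\section{Regularity of the distribution function}

We prepare for the proof of Proposition \ref{compare} by replacing $F_Y$ with a finite maximum. By \eqref{rankin}, truncating $S_Y$ at $n\le Y^{5\tau}$ changes it by at most $y^{-4}$. The truncated sum has derivative $O(Y^{5\tau})$ in $\alpha$. So there are pairs $(u_i,\alpha_i)\in\U\times[0,1]$, indexed by a set $\CN$ with $\log\#\CN\ll\tau^2$, such that the functions
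\[
f_i(X)=\Re\big(u_iS_Y(X,\alpha_i)\big),\qquad f=\max_{i\in\CN}f_i
\]
satisfy
\begin{equation}\label{finite}
F_Y-y^{-3}\le f\le F_Y\qquad\text{on }\U^\CP.
\end{equation}
Each $f_i$ is within $y^{-3}$ of a real trigonometric polynomial of height $O(\tau^2)$. Writing $X_p=e^{i\theta_p}$ and $\partial_p=\partial/\partial\theta_p$, termwise differentiation gives
\begin{equation}\label{derivs}
f_i\ll\tau,\qquad\partial_pf_i\ll\tau/p,\qquad\partial_p^2f_i\ll\tau/p.
\end{equation}
Let $\Psi(\sigma)=\lambda(f>\sigma)$. By Proposition \ref{LD} and \eqref{size},
\begin{equation}\label{psilow}
\Psi(\sigma)\ge e^{-2r}\qquad(\sigma\le\tau+y^{-1/2}).
\end{equation}

\begin{lemma}\label{regular}
If $|\sigma-\tau|\le y^{-1/2}$ and $h\ge0$, then $\Psi(\sigma-h)\le\Psi(\sigma)\exp\{O(rh+e^{-r})\}$.
\end{lemma}

\begin{proof}
We first show that $f$ usually has a large gradient when it is large. As in \eqref{subg}, for each $\beta$ the real and imaginary parts of $\sum_{y<p\le Y}X_pe(p\beta)/p$ exceed $2/\tau$ in modulus with probability at most $e^{-(4+o(1))r}$. Take a union bound over $\beta\in Y^{-2}\Z\cap[0,1]$ and apply Lemma \ref{basic}(b). Outside a set of measure $e^{-3r}/2$, we get $S_Y(X,\beta)=S_y(X,\beta)+O(1)$ for all $\beta$.

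For such $X$, if $f_i(X)\ge\tau-1$, then Lemma \ref{many} applies to $(X,\alpha_i)$ with an absolute constant $K$. Let $w=y/K$, and let $B$ be the set of primes in $(w,y]$. By \eqref{factor} we also have $S_Y(X,\beta)=S_w(X,\beta)+O(1)$ for all $\beta$. Hence Lemma \ref{basic}(a) gives
\[
p\,\partial_pf_i(X)=-\Im\big(u_iX_pS_w(X,p\alpha_i)\big)+O(1)\qquad(p\in B).
\]

Say that $p\in B$ is \emph{flat} for $i$ if
\[
|S_w(X,p\alpha_i)|\ge\tau/2\qquad\text{and}\qquad|\Im(u_iX_pS_w(X,p\alpha_i))|\le\epsilon\tau.
\]
Fix $i$ and condition on $(X_p)_{p\le w}$. These events are then independent, and each has probability at most $2\epsilon$. So the probability that some $i$ has at least $r/(2K)$ flat primes is at most
\[
\#\CN\cdot2^{\#B}(2\epsilon)^{r/(2K)}\le e^{-3r}/2,
\]
if $\epsilon$ is a small enough absolute constant.

Outside these two exceptional sets, $f_i(X)\ge\tau-1$ implies that $|\partial_pf_i(X)|\gg1/r$ for at least $r/(2K)$ primes $p\in B$. Almost everywhere, the gradient of $f$ is the gradient of an $f_i$ that attains the maximum. Thus, outside a set of measure $e^{-3r}$,
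\begin{equation}\label{grad}
f(X)\ge\tau-1\quad\Longrightarrow\quad\sum_{p\in B}(\partial_pf(X))^2\gg1/r.
\end{equation}

We now integrate by parts. By \eqref{derivs}, each $f_i+C_5\tau\theta_p^2/p$ is convex in $\theta_p$, for an absolute constant $C_5$. The same is then true of the maximum, so $\partial_p^2f\ge-2C_5\tau/p$ in the sense of distributions. Since $\sum_{p\in B}\tau/p\ll1$, every Lipschitz function $\varphi\ge0$ satisfies
\[
\int\sum_{p\in B}\partial_p\varphi\,\partial_pf\,d\lambda\le O(1)\int\varphi\,d\lambda.
\]
Let $\tau-1\le a<b\le\sigma$, and take $\varphi=\min\{b-a,(f-a)_+\}$. The gradient of $f$ vanishes almost everywhere on $\{f=b\}$, so the left side is the integral of $\sum_{p\in B}(\partial_pf)^2$ over $\{a<f\le b\}$. By \eqref{grad},
\[
\Psi(a)-\Psi(b)\le C_6r(b-a)\Psi(a)+e^{-3r}
\]
for an absolute constant $C_6$. If $b-a\le1/(2C_6r)$, this and \eqref{psilow} give
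\[
\Psi(a)\le\Psi(b)\exp\{O(r(b-a)+e^{-r})\}.
\]
Iterating proves the lemma for $h\le1/2$. For $h>1/2$ it follows directly from \eqref{psilow}.
\end{proof}

\section{Comparison with the random model: proof of Proposition \ref{compare}}

Let $c>0$ be a small absolute constant and $C_7$ a large one, and put
\[
W=\min\Big\{y^3,\frac{c\log q}{\tau^4}\Big\},\qquad U=\lceil C_7\tau^2\rceil.
\]
Then $W\gg r\tau^2$ and $\#\CN\cdot e^{-U/8}\le y^{-2}$. Fix $\sigma_0$ with $|\sigma_0-\tau|\le y^{-1/2}$, and write
\[
Z_i=W(f_i-\sigma_0),\qquad Z=\max_iZ_i,\qquad\psi=\lambda(Z>0)=\Psi(\sigma_0).
\]
We shall prove that
\begin{equation}\label{goal}
\mu(Z\ge2U)\le(1+O(1/y))\psi\qquad\text{and}\qquad\mu(Z>-U)\ge(1-O(1/y))\psi.
\end{equation}

\begin{proof}[Deduction of Proposition \ref{compare} from \eqref{goal}]
By \eqref{finite}, the set $\{F_Y>\sigma\}$ is contained in $\{Z\ge2U\}$ when $\sigma_0=\tau-3U/W$, and it contains $\{Z>-U\}$ when $\sigma_0=\tau+3U/W$. Also, $\lambda(F_Y>\tau)$ lies between the two corresponding values of $\psi$. By Lemma \ref{regular}, their ratio is $\exp\{O(rU/W+e^{-r})\}$. Finally,
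\[
\frac{rU}W\ll e^{-\tau}+\frac{\tau^5e^\tau}{\log q}\ll1.\qedhere
\]
\end{proof}

\subsection*{A kernel}
Let $\kappa$ be the probability density on $\R$ proportional to
\[
\prod_{1\le j\le y}\Big(\frac{\sin(s/j)}{s/j}\Big)^2.
\]
The product is $\asymp1$ on $[-2,2]$ and its integral is at most $\pi$, so the normalizing factor is $\asymp1$. The Fourier transform $\widehat\kappa(\xi)=\int\kappa(s)\cos(s\xi)\,ds$ vanishes for $|\xi|\ge2\sum_{j\le y}1/j$, and in particular for $|\xi|\ge3\tau$. For each integer $1\le m\le y$ we have $\kappa(s)\ll m!^2/s^{2m}$. Taking $m=\lfloor u\rfloor$ and using Stirling's formula, we obtain
\begin{equation}\label{tail}
\int_{|s|\ge u}\kappa(s)\,ds\ll e^{-u}\qquad(0\le u\le y).
\end{equation}

Since $r/W=o(1)$, Lemma \ref{regular} gives $\lambda(Z>-u)\ll\psi e^{u/4}$ for all $u\ge0$. We combine this with \eqref{tail} when $|s|\le y$. The range $|s|>y$ has $\kappa$-measure $O(e^{-y})$, and $e^{-y}\le\psi e^{-y/2}$ by \eqref{psilow}. It follows that
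\begin{align}
\int_{|s|\ge U-1}\kappa(s)\,\lambda(Z>-|s|)^\vartheta\,ds&\ll\psi^\vartheta e^{-U/2}&&(\vartheta\in\{\tfrac12,1\}),\label{g1}\\
\int_\R\kappa(s)\,\lambda(Z>s-u)\,ds&\ll\psi e^{u/4}&&(u\ge0).\label{g2}
\end{align}

Let $G(u)=\int_{-\infty}^u\kappa(s)\,ds$. We use this function to pass from $\mu$ to $\lambda$.

\begin{lemma}\label{pass}
Let $P$ be a real trigonometric polynomial of height at most $W\tau^4$. For all $i\in\CN$ and $u\in\R$, and either choice of sign,
\[
\int_{\pm Z_i\ge u}P^2\,d\mu\ll\int P^2\big(G(\pm Z_i-u+1)+e^{-y}\big)\,d\lambda.
\]
\end{lemma}

\begin{proof}
As $W\le y^3$, there is a real trigonometric polynomial $\widetilde Z_i$ of height $O(\tau^2)$ with $|\widetilde Z_i-Z_i|\le1$. By \eqref{derivs}, $\widetilde Z_i\ll W\tau$. Fourier inversion gives $|G^{(j)}|\le(3\tau)^j$ on $\R$. So a Taylor polynomial of $G$ at $-u$, of degree $O(W\tau^2)$, approximates $G(\pm\widetilde Z_i-u)$ to within $e^{-W\tau^2}\le e^{-y}$.

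The product of this approximation with $P^2$ has height $O(W\tau^4)$. That is at most $\frac12\log q$ if $c$ is small enough. Hence the product has the same integral against $\mu$ as against $\lambda$, and so does $P^2$. It remains to observe that $G$ is increasing and that $G(-1)\gg1$.
\end{proof}

\subsection*{The test polynomials}
Put $a_p=p/(W^2\tau^3)$. Give $\U^\CP$ the flat metric $\sum_pd\theta_p^2/a_p$, whose Laplacian is $\CL=-\sum_pa_p\partial_p^2$. By \eqref{derivs},
\[
\sum_{p\le Y}a_p(\partial_pZ_i)^2\ll\frac1\tau\sum_{p\le Y}\frac1p=o(1).
\]
So each $Z_i$, and hence $Z$, is $1$-Lipschitz in this metric.

The wave operator $\cos(s\sqrt\CL)$ is a contraction on $L^2(\lambda)$. It has unit propagation speed: the support of $\cos(s\sqrt\CL)g$ lies within distance $|s|$ of the support of $g$, in any dimension (see \cite{CGT}). Consider the contraction
\[
\widehat\kappa(\sqrt\CL)=\int_\R\kappa(s)\cos(s\sqrt\CL)\,ds.
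\]
It multiplies $X^v$ by $\widehat\kappa((\sum_pa_pv_p^2)^{1/2})$. In particular it preserves constants, integrals and real-valuedness. The frequencies that survive satisfy $\sum_ppv_p^2\le9W^2\tau^5$. By the Cauchy--Schwarz inequality, their height is at most
\[
3W\tau^{5/2}\Big(\sum_{p\le Y}\frac{(\log p)^2}p\Big)^{1/2}\le W\tau^4.
\]

Partition $\{Z>0\}$ into measurable sets $\CA_i$, $i\in\CN$, with $Z_i>0$ on $\CA_i$. Define
\[
P_i=\widehat\kappa(\sqrt\CL)\one_{\CA_i},\qquad P=\sum_iP_i.
\]
These are real trigonometric polynomials of height at most $W\tau^4$, and
\begin{equation}\label{mass}
\int P\,d\mu=\psi,\qquad\int P^2\,d\mu=\int P^2\,d\lambda\le\psi,\qquad\int P_i^2\,d\lambda\le\psi.
\end{equation}

If $|s|<u$, then $\cos(s\sqrt\CL)\one_{\CA_i}$ vanishes on $\{Z_i\le-u\}$. By Minkowski's inequality and \eqref{tail},
\begin{equation}\label{loc1}
\int_{Z_i\le-u}P_i^2\,d\lambda\ll\psi e^{-2u}\qquad(0\le u\le y).
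\end{equation}
Similarly, $1-P=\widehat\kappa(\sqrt\CL)\one_{Z\le0}$. On $\{Z>U\}$, the function $\cos(s\sqrt\CL)\one_{Z\le0}$ vanishes when $|s|<U$. For every $s$ it agrees there with $\cos(s\sqrt\CL)\one_{-|s|<Z\le0}$. Hence \eqref{g1} gives
\begin{equation}\label{loc2}
\int_{Z>U}(1-P)^2\,d\lambda\le\Big(\int_{|s|\ge U}\kappa(s)\,\lambda(Z>-|s|)^{1/2}\,ds\Big)^2\ll\psi e^{-U}.
\end{equation}

\begin{proof}[Proof of the upper bound in \eqref{goal}]
Apply Lemma \ref{pass} to $1-P$. As $Z_i\le Z$, we get
\[
\int_{Z_i\ge2U}(1-P)^2\,d\mu\ll\int_{Z>U}(1-P)^2\,d\lambda+\int_{Z\le U}(1+P^2)\,G(Z-2U+1)\,d\lambda+e^{-y}.
\]
The first integral on the right is bounded by \eqref{loc2}. In the second, the term $P^2$ contributes at most $\psi G(1-U)\ll\psi e^{-U}$. By Fubini's theorem and \eqref{g1}, the term $1$ contributes at most
\[
\int_{s\le1-U}\kappa(s)\,\lambda(Z>s)\,ds\ll\psi e^{-U/2}.
\]
Summing over $i$ gives $\int_{Z\ge2U}(1-P)^2\,d\mu\ll\psi/y^2$. By the triangle inequality in $L^2(\mu)$ and \eqref{mass},
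\[
\mu(Z\ge2U)^{1/2}\le\Big(\int P^2\,d\mu\Big)^{1/2}+O(\sqrt\psi/y)\le(1+O(1/y))\sqrt\psi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{goal}]
Let $0\le u\le y$. Apply Lemma \ref{pass} to $P_i$, and split the resulting integral at $Z_i=-u/2$. By \eqref{tail}, \eqref{mass} and \eqref{loc1},
\[
\int_{Z_i\le-u}P_i^2\,d\mu\ll\psi e^{-u/2}.
\]
Lemma \ref{pass} for the constant polynomial $1$, together with \eqref{g2}, gives
\[
\mu(Z_i\ge-u-1)\ll\int G(Z+u+2)\,d\lambda+e^{-y}\ll\psi e^{u/4}.
\]
By the Cauchy--Schwarz inequality, the integral of $|P_i|\,d\mu$ over $\{-u-1<Z_i\le-u\}$ is therefore $O(\psi e^{-u/8})$. Over $\{Z_i\le-\lfloor y\rfloor\}$ it is $O(\sqrt\psi\,e^{-y/4})$, which is $O(\psi e^{-y/8})$ by \eqref{psilow}. Summing over the integers $u$ with $U\le u<\lfloor y\rfloor$, and then over $i$, we obtain
\[
\int_{Z\le-U}|P|\,d\mu\le\sum_i\int_{Z_i\le-U}|P_i|\,d\mu\ll\#\CN\cdot\psi e^{-U/8}\le\psi/y.
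\]
Finally, \eqref{mass} and the Cauchy--Schwarz inequality give
\[
(1-O(1/y))\psi\le\int_{Z>-U}P\,d\mu\le\big(\psi\,\mu(Z>-U)\big)^{1/2}.
\]
This proves \eqref{goal}, and with it Proposition \ref{compare} and Theorem \ref{asymp}.
\end{proof}

\end{document}
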